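# Spin Kirby calculus from Seifert surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin proved that two even framed links present the same spin 3-manifold, with the same signature, exactly when they are related by handle slides and addition or removal of Hopf links. His proof uses the spin bordism group in dimension four, surgery on a 5-manifold, and the Cerf-theoretic part of Kirby's argument. We give a three-dimensional proof. It starts from the statement of the ordinary Kirby theorem for $S^3$, and its main tool is compression of Seifert surfaces.

## 1. The theorem and what is new

All 3-manifolds are smooth, oriented and connected, and closed unless otherwise indicated. Surgery links are framed, and $M_A$ is the result of surgery on $A\subset M$. We write $\sqcup$ for split union, $O_\pm$ for the $\pm1$-framed unknot, $H$ for the $0$-framed Hopf link, and $\sigma$ for the signature of the linking matrix.

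For links in $S^3$, let $\sim$ be the equivalence relation generated by isotopy, handle slides and $L\leftrightarrow L\sqcup H$. A link is *even* if all its framings are even. An even link $L$ presents a spin manifold $S^3_L$. Let $L_{K3}$ be an even link for the K3 surface. It presents $S^3$ and has signature $-16$ [K2].

**Theorem** (Sawin [S, Theorem 1]).

**(a)** *Let $M$ be a spin 3-manifold with Rokhlin invariant $\mu(M)$, and let $n\equiv\mu(M)\pmod{16}$. Then $M$ is presented by an even link of signature $n$. Two even links $L,L'$ present the same spin manifold and have the same signature if and only if $L\sim L'$.*

**(b)** *Two even links present the same spin manifold if and only if they are related by $\sim$ and $L\leftrightarrow L\sqcup L_{K3}$.*

The pairs $(M,n)$ are Sawin's compatibly framed manifolds. Both of his families of invariants rest on this theorem; see §6.

### Previous work

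Existence of even presentations is classical, and Kaplan [Ka] gave an algorithm. The only proof of the equivalence statement that I know is Sawin's. It has three steps.

1. Use $\Omega_4^{\rm spin}\cong\mathbb Z$ to find a spin 5-manifold between the two 4-dimensional handlebodies.
2. Trade its handles to obtain a stable diffeomorphism.
3. Rerun the Cerf-theoretic argument of [K1] to turn that diffeomorphism into moves on links.

His text is brief because steps 1 and 3 are delegated. Step 3 requires the inside of Kirby's proof, and is not an instance of Kirby's statement.

The spin calculus with characteristic sublinks [KM, B] is a different result, because its moves pass through odd links. Removing odd components is the whole difficulty here.

### What is new

The proof below dispenses with all three steps. Its new ingredient is a canonical replacement of a $\pm1$ surgery, on a knot of Arf invariant zero, by even surgeries. This lets us cancel the odd unknots that Kirby's theorem introduces. Any proof of Kirby's theorem will serve, including the mapping class group proofs [L, MP].

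We quote the following standard facts.

- **Kirby's theorem for $S^3$** [K1]. If $S^3_N\cong S^3$, then after adding split copies of $O_\pm$, the link $N$ can be slid to a split union of copies of $O_\pm$.
- **The Arf invariant** [Sav]. For a knot in an integral homology sphere, it is determined by the parities of the surface framings of curves on any Seifert surface $F$. Tying in a trefoil changes it. If it vanishes, $F$ has an *even cut system*: a union $\alpha$ of $\operatorname{genus}(F)$ disjoint circles with even surface framings and with $F-\alpha$ connected.
- **Characteristic sublinks** [GS, §5.7; KM], used only in Lemma 3. Every 3-manifold is some $S^3_J$. A spin structure on it is determined by the sublink $C$ on whose meridians it differs from the spin structure of $S^3$. The framing of each $J_i$ is congruent to $\operatorname{lk}(J_i,C)$ modulo 2. Sliding one component of $C$ over another removes the latter from $C$. Blowing up a circle that links $C$ oddly adds nothing to $C$.

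Rokhlin's theorem is needed to state the Theorem, and is used only to adjust signatures at the end.

## 2. Even surgery is invertible

The first lemma is standard [GS, §5.1].

**Lemma 1.** *In a link $L\cup Q\cup P\subset S^3$, let $Q$ be an evenly framed knot and $P$ a small $0$-framed meridian of $Q$. Then slides over $P$ turn the link into $L\sqcup H$.*

*Proof.* Any crossing involving $Q$ can be changed by sliding the other strand over $P$. This lets us unlink and unknot $Q$, keeping its framing even. Further slides of $Q$ over $P$ change that framing by $\pm2$. None of these slides alters the framed link type of $L$. ∎

Call a link $A$ in a spin manifold $M$ *even* if the spin structure extends over the 2-handles attached along $A$. In a homology sphere this means that the framings are even. The manifold $M_A$ then has a unique spin structure agreeing with that of $M$ away from $A$. Surgery on the $0$-framed meridians of $A$ undoes surgery on $A$. These meridians form the *dual link* $A^*$, which is also even.

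Let $T(M)$ be the set of pairs $(L,h)$, where $L\subset S^3$ is even and $h:S^3_L\to M$ is a spin diffeomorphism, modulo the following moves.

- **(T0)** Change $h$ by an isotopy, or inside a ball.
- **(T1)** Isotope a sublink in the manifold obtained by surgery on the other components, carrying $h$ along.
- **(T2)** Add or delete an even knot together with its $0$-framed meridian. Here $h$ is unchanged outside a tubular neighbourhood of the knot containing both curves.

A generic isotopy in (T1) crosses the cores of the surgery tori finitely often, and each crossing is a handle slide. Together with Lemma 1, this shows that *an element of $T(M)$ determines its link up to $\sim$*. We write $\varnothing\in T(S^3)$ for the empty link with the identity map.

An even link $A\subset M$ defines a map
$$[A]:T(M)\to T(M_A).$$
Namely, isotope $h$ so that $h^{-1}(A)$ misses the surgery tori, and adjoin $h^{-1}(A)$ to $L$. Different choices differ by (T1). The map respects the three moves, because $h^{-1}(A)$ can be pushed off a ball or a solid torus, and can be carried along by an isotopy.

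Spin diffeomorphisms act on these sets, compatibly with surgery. For disjoint even links,
$$[A][B]=[A\cup B]=[B][A].$$
By (T2), $[A^*][A]$ is the identity. The same fact applied to $A^*$ shows that $[A^*]$ is injective. Hence **$[A]$ is a bijection**.

**Lemma 2.** *If even links $L,L'$ present the same spin manifold, then $L\sim N\sqcup L'$ for some even link $N$ presenting $S^3$.*

*Proof.* The map $[L']:T(S^3)\to T(S^3_{L'})$ is onto. So $L\sim N\cup h^{-1}(L')$ for some $(N,h)\in T(S^3)$. By the disc theorem, we may isotope $h$ so that $h^{-1}$ takes a ball containing $L'$, in the standard way, to a small ball away from $N$. ∎

## 3. Replacing a $\pm1$ surgery by even surgeries

Suppose that a knot $K\subset M$ bounds a disc $D$ and has framing $\pm1$. Surgery on $K$ turns a ball neighbourhood of $D$ into a ball. So there is a *blow-down map*
$$\beta_D:M\to M_K,$$
a diffeomorphism equal to the identity outside that ball.

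Now let $M$ be a homology sphere, and let $K\subset M$ be any knot with framing $\pm1$ and Arf invariant zero. Choose a Seifert surface $F$ and an even cut system $\alpha$. Surgery on a cut system will always mean surgery on a copy pushed slightly off the surface, with the surface framing. In $M_\alpha$, the surface $F$ compresses to a disc $D$, homologous to $F$ relative to $K$. Define
$$\theta_{F,\alpha}=[\alpha]^{-1}\,\beta_D\,[\alpha]:\quad T(M)\to T(M_\alpha)\to T(M_{\alpha\cup K})\to T(M_K).$$

We check the spin structures. The link $\alpha$ is even in the homology sphere $M_K$ too, since $\operatorname{lk}(\alpha_i,K)=0$. On $M-K$, the spin structures of $M$ and $M_K$ differ by a multiple of the class dual to $F$, because this class generates $H^1(M-K;\mathbb Z/2)$. After surgery on $\alpha$, they therefore differ by a multiple of the class dual to $D$. So they agree away from $D$, and $\beta_D$ is a spin diffeomorphism.

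This construction already gives existence, by a variant of Kaplan's argument.

**Lemma 3.** *Every spin 3-manifold $M$ is presented by an even link. Dually, some even surgery turns $M$ into $S^3$.*

*Proof.* Write $M=S^3_J$. If the characteristic sublink is empty, we are done. Otherwise slide until it is a single knot $K$.

If $\operatorname{Arf}(K)=1$, insert into $K$ a small unknotted summand, drawn as the $(3,1)$ torus knot. Blow up around its three parallel strands to turn it into the $(3,-2)$ torus knot, a trefoil. Now $\operatorname{Arf}(K)=0$. Blow up meridians until $K$ has framing $1$.

All the new circles link $K$ oddly, so $K$ is still the characteristic sublink. Thus $J-K$ is an even link in $S^3_K$ whose surgery is the spin manifold $M$. The required presentation is $[J-K]\,\theta_{F,\alpha}(\varnothing)$. ∎

The next lemma is the heart of the proof. Its first half borrows the idea of Kervaire's proof that 2-knots are slice [Ke]. Chains of disjoint Seifert surfaces, used in the second half, go back to [ST].

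**Lemma 4.** *The map $\theta_K=\theta_{F,\alpha}$ does not depend on $F$ or $\alpha$. In particular, $\theta_K=\beta_D$ whenever $K$ bounds a disc $D$.*

*Proof.* First suppose that $F$ and $F'$ have disjoint interiors. Surgery on both even cut systems $\alpha,\alpha'$ gives discs $D,D'$ whose union is a sphere. This sphere separates, because it is homologous to the separating surface $F\cup F'$.

Apply Lemma 3 to one side, capped with a ball. We obtain an even link $B$ in that side whose surgery turns it into a ball. Put $\Gamma=\alpha\cup\alpha'\cup B$. The map $\beta_D$ fixes $\alpha'\cup B$, and $\beta_{D'}$ fixes $\alpha\cup B$. Hence
$$\theta_{F,\alpha}=[\Gamma]^{-1}\beta_D[\Gamma],\qquad \theta_{F',\alpha'}=[\Gamma]^{-1}\beta_{D'}[\Gamma].$$
In $M_\Gamma$, both discs lie in one ball. So the two maps are equal by (T0).

It remains to join any two Seifert surfaces by a chain in which consecutive surfaces have disjoint interiors. Take the surfaces to be radial near $K$. They are then regular fibres of two maps $M-K\to S^1$ that equal the meridional angle near $K$. These maps are homotopic relative to a neighbourhood of $K$, since $H^1(X,\partial X)=0$ for the knot exterior $X$.

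Subdivide the homotopy into maps $f_0,\dots,f_r$, with consecutive maps uniformly close. Choose regular values $z_i$, with consecutive values well separated, so that the first and last fibres are the given surfaces. Consecutive fibres $f_i^{-1}(z_i)$ are then disjoint. Discarding their closed components gives the chain. ∎

Let $E$ be a link in a homology sphere $M$. Call an even link $A\subset M-E$ *null for $E$* if $M_A$ is a homology sphere and $\operatorname{lk}(A_i,E_j)=0$ for all $i,j$.

Such a surgery preserves the framings and linking numbers of $E$. Each component $K$ of $E$ has a Seifert surface missing $A$, obtained by adding tubes along $A$. Since $A$ is even, the curves on this surface keep the parities of their framings. So $\operatorname{Arf}(K)$ is preserved too. When $\theta_K$ is defined, computing it with this surface gives
$$\theta_K[A]=[A]\theta_K. \tag{1}$$

## 4. Twisting an odd unknot away

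**Lemma 5.** *Let $E=O\cup U\cup b$ be a link in a homology sphere $M$, with framings $1,1,-1$. Suppose that $b$ is a small meridian of $U$ and that $\operatorname{lk}(O,U)=1$. Suppose also that $O$ has Arf invariant zero in $M$, and $U$ has Arf invariant zero in both $M$ and $M_O$. Then*
$$[O\cup b]\,\theta_U=\theta_U\,\theta_b\,\theta_O\ :\ T(M)\to T(M_E). \tag{2}$$

Both sides are defined. In $M_U$, the knots $O,b$ have framings $0,-2$. In $M_{O\cup b}$, the knot $U$ has framing $1-1+1=1$.

*Proof.* First suppose that $O\cup U$ is a Hopf link in a ball. Every $\theta$ in (2) is then a blow-down map in that ball. Blowing down $U$ turns $O\cup b$ into a Hopf link with framings $0,-2$, which (T2) deletes. So both sides are induced by diffeomorphisms that are the identity outside the ball. They agree by (T0).

A link $\Gamma$ that is null for $E$ remains null after surgery on $U$, on $O$, or on $O\cup b$. By (1), the bijection $[\Gamma]$ commutes with every map in (2). It therefore suffices to find such a $\Gamma$ for which $O\cup U$ is a Hopf link in a ball in $M_\Gamma$. We keep $b$ so small that its disc misses all the auxiliary curves.

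*Compress a surface for $U$.* By adding tubes, choose a Seifert surface $F$ for $U$ that meets $O$ in a single point $p$. Take an even cut system $\alpha\subset F-p$. Since $F-\alpha$ is connected, we can isotope any $\alpha_i$ across $p$ from either side. This changes $\operatorname{lk}(\alpha_i,O)$ by $+1$ or $-1$, as we choose. Make all these linking numbers zero.

*Compress a surface for $O$.* Now $O$ has a Seifert surface $F'$ missing $\alpha$. Take an even cut system $\alpha'\subset F'$. Remove each point of $\alpha'\cap F$ by pushing it along an arc in $F-\alpha-p$ and over the edge $U$, dragging $F'$ along. The surface $F'$ is allowed to cross $U$.

After surgery on $\alpha\cup\alpha'$, the surfaces compress to a disc $D$ bounded by $U$ and a disc $D'$ bounded by $O$. The disc $D$ meets $O$ once, so $U$ is a meridian of the unknot $O$. Thus $O\cup U$ is a Hopf link in a ball. After an isotopy of $D'$ fixing $O$, we may take this ball to contain $E$ and both discs.

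*Restore a homology sphere.* Isotope the dual link of $\alpha\cup\alpha'$ out of this ball, allowing it to cross $E$. Call the result $\delta$. By general position, $\Gamma=\alpha\cup\alpha'\cup\delta$ is a link in $M-E$. It is even, and $M_\Gamma\cong M$.

The components of $\alpha\cup\alpha'$ have zero linking with those of $E$ by construction. So do the components of $\delta$, because they miss $D,D'$, which are homologous to $F,F'$. Hence $\Gamma$ is the required link. ∎

For a link $J\subset S^3$ and a disjoint unknot $U$, define a link $J^U$ as follows. Add a small $(-1)$-framed meridian $b$ of $U$, give $U$ framing $1$, and blow down $U$.

**Corollary 6.** *Let $J=A\sqcup O$, where $A$ is an even link presenting $S^3$ and $O=O_+$. Let $U$ be unknotted in both $S^3$ and $S^3_J$, with $\operatorname{lk}(U,O)=1$ and $\operatorname{lk}(U,A_i)=0$ for all $i$. Then $J^U\sim A$.*

*Proof.* The link $A$ is null for $O\cup U\cup b$, so Lemma 5 applies in $M=S^3_A$. Evaluate (2) on $[A](\varnothing)$.

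On the right, each of the three knots bounds a disc when its turn comes. So all three maps are induced by diffeomorphisms, and the underlying link remains $A$.

By (1), the left side equals $[J\cup b]\,\theta_U(\varnothing)$. Here $\theta_U$ is the blow-down map of $U\subset S^3$, so the underlying link is $J^U$. ∎

## 5. Proof of the Theorem

**Proposition 7.** *An even link $N$ that presents $S^3$ and has signature zero is $\sim$-equivalent to the empty link.*

*Proof.* **Step 1: reduce to one odd unknot.** Apply Kirby's theorem to $N$. The collections of unknots on the two sides have equal signature. By adding further unknots to both sides, we may assume that this signature is $1$.

The link $O_+\sqcup O_+\sqcup O_-$ can be slid to $O_+\sqcup H$. Indeed, sliding $O_-$ over one $O_+$ makes it a $0$-framed meridian of that component. Slide that component over the other $O_+$, making its framing $2$, and apply Lemma 1. We conclude that, for some $k$ and $l$,
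$$J_0=N\sqcup kH\sqcup O_+\quad\text{can be slid to}\quad J_1=lH\sqcup O_+.$$

Let $U$ be a meridian of the component $O_+$ of $J_0$. In all moves, we carry $U$ along by ambient isotopies and choose the bands to miss it. Then $U$ stays unknotted both in $S^3$ and in the surgered manifold. The $\sim$-class of $J^U$ does not change either, because blowing down $U$ takes slides in its complement to slides. The same statements hold when we add a Hopf link far from $U$.

Corollary 6 gives $J_0^U\sim N\sqcup kH$. To apply it at the other end, we only need to correct the linking numbers of $U$.

**Step 2: correct the linking numbers.** We use three Eichler transvections, realized geometrically as by Wall [W]. Habiro [H] likewise corrects the matrix of a sequence of slides in refining Kirby's theorem.

Let $\Lambda$ be the unimodular lattice spanned by the oriented components of $J_1$, with the linking form. Slides are changes of basis, so this is also the lattice of $J_0$. Let $e,e'\in\Lambda$ be the classes of the components $O_+$ of $J_0,J_1$. Then $\operatorname{lk}(U,x)=e\cdot x$ for $x\in\Lambda$.

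Both $e$ and $e'$ have square $1$, and $e\cdot x\equiv x\cdot x\equiv e'\cdot x\pmod 2$ for all $x$. Reversing $e'$ if necessary, assume that $e\cdot e'\equiv1\pmod4$. By unimodularity, $e-e'=2z$ for some $z\in\Lambda$. The number
$$z\cdot z=e\cdot z=\tfrac12(1-e\cdot e')$$
is even.

Add a split Hopf link $P\cup Q$ to $J_1$, with $P\cdot Q=1$. Given $w\in\Lambda$ of even square, slide $Q$ over $J_1$ until its class is $Q+w$, and then apply Lemma 1. The resulting link is again isotopic to $J_1\sqcup H$. Its components have classes
$$x-(x\cdot w)P\quad(x\text{ a component of }J_1),\qquad P,\qquad Q+w-\tfrac12(w\cdot w)P.$$
Indeed, Lemma 1 only adds multiples of $P$, and the final linking matrix determines those multiples.

Record the linking numbers of $U$ with $x,P,Q$ as $v\cdot x,\ p,\ q$, where $v\in\Lambda$. The move just described acts by
$$(v,p,q)\longmapsto\bigl(v-pw,\ \ p,\ \ q+v\cdot w-\tfrac12p\,(w\cdot w)\bigr).$$
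Apply it with $w=2e$. Then apply it with $w=z$ and the roles of $P,Q$ exchanged. Finally apply it in its original form with $w=-2e'$. The result is
$$(e,0,0)\longmapsto(e,0,2)\longmapsto(e',0,2)\longmapsto(e',0,0).$$

Now $U$ has linking number $1$ with $O_+$ and $0$ with every other component. Corollary 6 applies and gives
$$N\sqcup kH\ \sim\ J_0^U\ \sim\ (J_1\sqcup H)^U\ \sim\ (l+1)H.\qquad∎$$

*Proof of the Theorem.* Lemma 3 gives an even presentation of $M$. Its signature is congruent to $\mu(M)$ modulo 16. Adding copies of $L_{K3}$ or its mirror image realizes every $n$ in this congruence class.

Handle slides do not change the 4-dimensional handlebody of a link. Adding $H$ or $L_{K3}$ adds a spin boundary-connected summand with boundary $S^3$ and signature $0$ or $-16$. This proves the "if" statements.

Conversely, let $L,L'$ present the same spin manifold. If their signatures are equal, Lemma 2 gives $L\sim N\sqcup L'$ with $\sigma(N)=0$. Proposition 7 then gives $L\sim L'$, proving (a).

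In general, their signatures differ by a multiple of 16, by Rokhlin's theorem. Add copies of $L_{K3}$ to the link of larger signature until the signatures agree, and apply (a). This proves (b). ∎

## 6. The invariants

Suppose that an invariant of unoriented even links is multiplicative under split union, is unchanged by slides, and equals $1$ on $H$. By the Theorem, it is an invariant of compatibly framed 3-manifolds. Sawin's two families [S, Theorems 3 and 4] meet these conditions by known algebra, which we recall.

**Spin modular categories.** In any semisimple ribbon category with finitely many simple objects, colouring all components by $\omega=\sum_V\operatorname{qdim}(V)\,V$ gives a multiplicative invariant. It is unchanged by slides and orientation reversals [V].

The Hopf link coloured by a simple object $V$ and by $\omega$ has value $\operatorname{qdim}(V)\operatorname{qdim}(\omega)$ if $V$ is degenerate, and $0$ otherwise [M]. A spin modular category has two degenerate simple objects, including the unit, and both have dimension $1$. So $H$ has value $2\operatorname{qdim}(\omega)$, and the colour $\omega/\sqrt{2\operatorname{qdim}(\omega)}$ meets the conditions.

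**Factorizable Hopf algebras.** Let $\mathcal A$ be a unimodular factorizable Hopf algebra, with integral $\lambda\in\mathcal A^*$ as in [S]. Its ribbon extension $\mathcal A\oplus\mathcal Av$ [RT] is unimodular, and $\lambda$ extended by zero is an integral on it.

The Hennings link invariant of this extension is multiplicative and is unchanged by slides and orientation reversals [He, KR]. An even link has a diagram in which every component has winding number one. On such a diagram, the formula does not involve $v$ and is Sawin's formula. Its value on $H$ is $1$ by the normalization of $\lambda$.
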